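\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,booktabs,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assum}{Assumption}
\renewcommand{\theassum}{\Alph{assum}}
\theoremstyle{definition}
\newtheorem{derham}{3D de Rham setting}
\renewcommand{\thederham}{\Roman{derham}}
\numberwithin{equation}{section}

\newcommand{\thmbox}[1]{\par\medskip\noindent\fbox{\parbox{0.975\textwidth}{#1}}\par\medskip}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\ran}{\mathcal{R}}
\newcommand{\nul}{\mathcal{N}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\rA}{\mathring{\mathsf{A}}}
\newcommand{\AT}{\mathsf{A}^{\top}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\rW}{\mathring{\mathbf{W}}}
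\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\grad}{\operatorname{\mathbf{grad}}}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\newcommand{\dive}{\operatorname{div}}

\title[Compactness of Trace Hilbert Complexes]{Compactness of Trace Hilbert Complexes by Green's Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hiptmair, Pauly and Schulz proved that a nested pair of Hilbert complexes with compact regular decompositions has a trace Hilbert complex which is compact, and hence Fredholm. We give a short, self-contained proof. One regular decomposition, read as a surjective map, describes both the surface operators and their adjoints. Green's formula then shows that the trace complex is compact if and only if the original complex is. The argument needs fewer hypotheses than the original one, and it answers the question, left open there, whether two regular decompositions are necessary.
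\end{abstract}

\maketitle

\section{Introduction}

\subsection{Starting point: traces for the de Rham complex}
Let $\Omega\subset\mathbb{R}^3$ be a bounded Lipschitz domain with boundary $\Gamma$. Taking boundary values in
\[
H^1(\Omega)\xrightarrow{\ \grad\ }\bH(\curl,\Omega)\xrightarrow{\ \curl\ }\bH(\dive,\Omega)
\]
produces a second complex,
\[
H^{1/2}(\Gamma)\xrightarrow{\ \grad_\Gamma\ }\bH^{-1/2}(\operatorname{curl}_\Gamma,\Gamma)\xrightarrow{\ \operatorname{curl}_\Gamma\ }H^{-1/2}(\Gamma).
\]
Each trace space is the domain of a surface differential operator in a space of order $-1/2$. We refer to \cite{BCS} for vector fields and to \cite{Weck} for differential forms.

\subsection{The abstract theorem and its known proof}
Hiptmair, Pauly and Schulz \cite{HPS} carried this picture over to Hilbert complexes in the sense of \cite{BL}. They start from a complex $(\A_k)$ and a subcomplex $(\rA_k)$ that encodes boundary conditions. Assuming regular decompositions, they characterize the ranges of the traces and show that these are the domains of a new Hilbert complex. Their main result says that this \emph{trace Hilbert complex} is compact and Fredholm if the regular spaces are compactly embedded.

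Their proof uses two regular decompositions. With the first, the surface operators are extended to the duals of the regular spaces, and their domains are identified. The second is transported to the trace spaces by harmonic extensions and commuting relations. The transported lifting and potential operators are shown to be compact, and a subsequence argument from \cite{PZ,PS} is repeated for them. We know of no other proof. Whether both decompositions are necessary is posed as an open question after \cite[Cor.~7.4]{HPS}.\footnote{Numbers refer to the arXiv version of March 2022. In Theorem~7.3 of that version, the superscripts $t$ and $n$ of the target spaces are interchanged. We read the targets as the ambient spaces of its Theorem~7.1.}

\subsection{Goals, outline, and main results}
Our goal is to obtain the same results without decomposing any trace space. We rely on two observations.
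\begin{itemize}
\item A regular decomposition says that the map $\Pi(u,y)=u+\AT y$ is onto. Its dual is $\phi\mapsto(\phi,\D\phi)$, where $\D$ is the surface operator. Thus closedness of $\D$, its maximal domain and its adjoint can all be read off from $\Pi$.
\item A Hilbert complex is compact exactly when it obeys a div-curl lemma. By Green's formula, the div-curl pairings of the trace complex and of $(\A_k)$ add up to a compact form; see \eqref{eq:green}. So one is compact if and only if the other is.
\end{itemize}
Sections~\ref{sec:hc} and~\ref{sec:tr} contain the setting and three short lemmas, and Section~\ref{sec:thc} contains the proofs of the main results. The table compares these with \cite{HPS}. Assumptions carry the same letters as there, and Assumption~\ref{A} is always in force.

\begin{center}
\begin{tabular}{lll}
\toprule
Assertion & In \cite{HPS} & Here\\
\midrule
Traces form a Hilbert complex & Thm.~7.1 (B, D) & Thm.~\ref{thm:complex} (B)\\
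Characterization of trace spaces & Thm.~6.8 (B, D) & Thm.~\ref{thm:char} (B, D)\\
Trace complex compact iff $(\A_k)$ compact & --- & Thm.~\ref{thm:compact} (B, F)\\
Compactness and Fredholm property & Thm.~7.3, Cor.~7.4 (B--F) & Cor.~\ref{cor:main} (B, C, F)\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:role} is not needed for these proofs. It shows that the second decomposition is not necessary, although it cannot be omitted without replacement.

The definitions, Lemma~\ref{lem:range} with its proof by Riesz representation, and the annihilator argument for density in Theorem~\ref{thm:complex} come from \cite{HPS}. The abstract div-curl lemma is due to Pauly \cite{P} and Waurick \cite{W}, and Lemma~\ref{lem:regdec} is due to Pauly and Zulehner \cite{PZ}; see also \cite[Lem.~2.22]{PS}. We prove all of these again. What we add is the use of $\Pi$, the comparison \eqref{eq:green}, and the resulting equivalence.

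\section{Hilbert Complexes}\label{sec:hc}

\subsection{Operators and forms on Hilbert spaces}
All Hilbert spaces are real. We write $\dom$, $\nul$ and $\ran$ for domain, kernel and range, and domains of closed operators carry the graph norm. A star marks Hilbert space adjoints, a prime marks dual spaces and dual operators, and $M^\circ$ is the annihilator of a subspace $M$. We use the open mapping theorem in the following form.
\begin{itemize}
\item[(S)] A bounded surjection $F:\X\to\Y$ between Hilbert spaces has a bounded linear right inverse, and $F'$ is an isomorphism of $\Y'$ onto $\nul(F)^\circ$.
\end{itemize}

A bounded bilinear form $b$ on $\X\times\Y$ is \emph{compact} if $b(x_n,y_n)\to0$ whenever $x_n\rightharpoonup0$ and $y_n\rightharpoonup0$. Compact forms make up a vector space. It contains the form $(Fx,Gy)_{\bH}$ whenever $F$ and $G$ are bounded operators into a Hilbert space $\bH$ and one of them is compact. Since bounded operators preserve weak convergence, the right inverses from (S) give the following rule.
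\begin{itemize}
\item[(P)] If $F$ and $G$ are bounded surjections from Hilbert spaces onto $\X$ and $\Y$, then $b$ is compact if and only if $b(F\,\cdot\,,G\,\cdot\,)$ is compact.
\end{itemize}

\subsection{Compact complexes}
A \emph{Hilbert complex} is a sequence of closed, densely defined operators $\B_k:\dom(\B_k)\subset\bH_k\to\bH_{k+1}$, $k\in\mathbb{Z}$, with $\ran(\B_{k-1})\subset\nul(\B_k)$. The adjoints then satisfy $\ran(\B_k^*)\subset\nul(\B_{k-1}^*)$. The complex is \emph{compact at $k$} if the embedding
\[
\dom(\B_k)\cap\dom(\B_{k-1}^*)\hookrightarrow\bH_k
\]
is compact, and \emph{compact} if this holds for all $k$. It is \emph{Fredholm} if all cohomology spaces $\nul(\B_k)/\ran(\B_{k-1})$ have finite dimension. Like \cite{HPS}, we use the standard fact that a compact complex has closed ranges and is Fredholm \cite[Thm.~2.9]{PS}.

\begin{lem}[div-curl criterion]\label{lem:divcurl}
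A Hilbert complex $(\B_k)$ is compact at $k$ if and only if the form $(x,g)_{\bH_k}$ is compact on $\dom(\B_k)\times\dom(\B_{k-1}^*)$.
\end{lem}

\begin{proof}
If the form is compact and $x_n\rightharpoonup0$ in $\dom(\B_k)\cap\dom(\B_{k-1}^*)$, then $(x_n,x_n)_{\bH_k}\to0$. So the embedding is compact.

Conversely, let $P$ project $\bH_k$ orthogonally onto $\nul(\B_k)$. Then $\B_kP=0$, and $\B_{k-1}^*(I-P)=0$ because $\nul(\B_k)^\perp\subset\ran(\B_{k-1})^\perp=\nul(\B_{k-1}^*)$. Hence $I-P$ maps $\dom(\B_k)$, and $P$ maps $\dom(\B_{k-1}^*)$, boundedly into the intersection and thus compactly into $\bH_k$. Now write $(x,g)=((I-P)x,g)+(x,Pg)$.
\end{proof}

\begin{lem}\label{lem:regdec}
Let $L:\dom(\B_k)\to\bH_k$ and $V:\dom(\B_k)\to\bH_{k-1}$ be compact operators with $Vx\in\dom(\B_{k-1})$ and $x=Lx+\B_{k-1}Vx$ for all $x\in\dom(\B_k)$. Then the complex is compact at $k$.
\end{lem}

\begin{proof}
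Apply Lemma~\ref{lem:divcurl} to $(x,g)=(Lx,g)+(Vx,\B_{k-1}^*g)$.
\end{proof}

\subsection{Basic setting}
The following assumption holds in the rest of the article.

\begin{assum}\label{A}
$(\A_k)$ and $(\rA_k)$ are Hilbert complexes on the same spaces $\W_k$, and $\A_k$ extends $\rA_k$ for every $k$.
\end{assum}

Put $\AT_k:=\rA_k^*$. This operator extends $\A_k^*$, so $\dom(\A_k^*)$ is a closed subspace of $\dom(\AT_k)$.

\section{Trace Operators}\label{sec:tr}

\subsection{Hilbert traces and surface operators}
The \emph{Hilbert trace} is the bounded operator $\T_k:\dom(\A_k)\to\dom(\AT_k)'$ given by Green's formula,
\begin{equation}\label{eq:trace}
(\T_kx)(y):=(\A_kx,y)_{\W_{k+1}}-(x,\AT_ky)_{\W_k}.
\end{equation}
The \emph{surface operator} $\D_k:\dom(\AT_k)'\to\dom(\AT_{k+1})'$ is $\D_k\phi:=\phi\circ\AT_{k+1}$. These are the operators $\T^t_k$ and $\D^t_k$ of \cite{HPS}.

\begin{lem}\label{lem:range}
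We have $\ran(\T_k)=\dom(\A_k^*)^\circ$ and $\nul(\T_k)=\dom(\rA_k)$.
\end{lem}

\begin{proof}
By Riesz representation in the graph inner product, every $\phi\in\dom(\AT_k)'$ can be written as $\phi(y)=(f,y)-(x,\AT_ky)$ with $f\in\W_{k+1}$ and $x\in\W_k$. A functional of this form vanishes on $\dom(\A_k^*)$ if and only if $(x,f)$ lies in the graph of $\A_k^{**}=\A_k$. This gives the range. It vanishes identically if and only if $(x,f)$ lies in the graph of $(\AT_k)^*=\rA_k$. This gives the kernel.
\end{proof}

Since $\dom(\A_k^*)$ is closed in $\dom(\AT_k)$, it follows that for $w\in\dom(\AT_k)$
\begin{equation}\label{eq:test}
\phi(w)=0\quad\text{for all }\phi\in\ran(\T_k)\qquad\Longleftrightarrow\qquad w\in\dom(\A_k^*).
\end{equation}

\subsection{Regular decompositions}
Let Hilbert spaces $\W_k^+\subset\W_k$ be given, and set
\[
\W_k^-:=(\W_k^+)',\qquad
\rW_k^{n,+}:=\W_k^+\cap\dom(\A_{k-1}^*),\qquad
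\rW_k^{t,+}:=\W_k^+\cap\dom(\rA_k).
\]
Each assumption below is meant for all $k$, and is used only where it is named.

\begin{assum}\label{B}
$\W_k^+$ embeds continuously and densely in $\dom(\AT_{k-1})$, and $\dom(\AT_{k-1})=\W_k^++\AT_k\W_{k+1}^+$.
\end{assum}

\begin{assum}\label{C}
$\W_k^+$ embeds continuously and densely in $\dom(\A_k)$, and $\dom(\A_k)=\W_k^++\A_{k-1}\W_{k-1}^+$.
\end{assum}

\begin{assum}\label{D}
$\rW_k^{n,+}$ is dense in $\dom(\A_{k-1}^*)$.
\end{assum}

\begin{assum}\label{E}
$\rW_k^{t,+}$ is dense in $\dom(\rA_k)$.
\end{assum}

\begin{assum}\label{F}
The embedding $\W_k^+\hookrightarrow\W_k$ is compact.
\end{assum}

Each of these is implied by its namesake in \cite{HPS}. There, Assumptions B and C also require bounded lifting and potential operators, which exist anyway by (S), and a further density hypothesis, which we do not need.

\begin{derham}\label{ex:one}
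Let $\W_0,\dots,\W_3$ be the $L^2$ spaces on $\Omega$, and let all other spaces be zero. Take for $\A_0,\A_1,\A_2$ the operators $\grad,\curl,\dive$ on their maximal domains, and for $\rA_k$ their closures from test functions. The scalar and vector-valued $H^1$ spaces then satisfy Assumptions \ref{B}--\ref{F}; see \cite{HPS,PS}.
\end{derham}

\subsection{Dual traces}\label{sec:dual}
The substitution
\begin{equation}\label{eq:swap}
(\W_k,\ \A_k,\ \rA_k,\ \W_k^+)\ \longmapsto\ (\W_{-k},\ \AT_{-k-1},\ \A^*_{-k-1},\ \W^+_{-k})
\end{equation}
preserves Assumptions \ref{A} and \ref{F}, and it exchanges \ref{B} with \ref{C} and \ref{D} with \ref{E}. It turns $\T_k$ and $\D_k$ into $\T^n_{-k-1}$ and $\D^n_{-k-1}$, where
\[
(\T^n_ky)(x):=-(\T_kx)(y),\qquad \D^n_k\psi:=\psi\circ\A_{k-1}\quad\text{for }\psi\in\dom(\A_k)'.
\]
These are the dual traces and surface operators of \cite{HPS}. Every result below therefore has a dual version, which needs no separate proof.

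\section{Trace Hilbert Complexes}\label{sec:thc}

\subsection{Construction and characterization}
Let Assumption~\ref{B} hold. The ambient spaces of the trace complex are the Hilbert spaces
\[
\Z_k:=(\rW_{k+1}^{n,+})^\circ\subset\W_{k+1}^-.
\]
By density, a functional in $\dom(\AT_k)'$ is determined by its restriction to $\W_{k+1}^+$, and we identify the two. Lemma~\ref{lem:range} then gives $\ran(\T_k)\subset\Z_k$.

We work with two bounded surjections. The first is the regular decomposition itself:
\begin{equation}\label{eq:Pi}
\Pi_k:\W_{k+1}^+\times\W_{k+2}^+\to\dom(\AT_k),\qquad
\Pi_k(u,y):=u+\AT_{k+1}y,\qquad
\Pi_k'\phi=(\phi,\D_k\phi).
\end{equation}
The second represents evaluation at a regular element:
\begin{equation}\label{eq:Q}
\Q_k:\W_{k+1}^+\to\Z_k,\qquad(\phi,\Q_ky)_{\Z_k}=\phi(y)\quad\text{for all }\phi\in\Z_k.
\end{equation}
It is onto because $\psi=\Q_ky$ whenever $y\in\W_{k+1}^+$ is the Riesz representative of $\psi\in\Z_k$.

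\thmbox{\begin{theo}\label{thm:complex}
Under Assumption~\ref{B}, the operators
\begin{equation}\label{eq:thc}
\D_k:\ran(\T_k)\subset\Z_k\to\Z_{k+1}
\end{equation}
form a Hilbert complex. Their graph norms are equivalent to the norms of $\dom(\AT_k)'$.
\end{theo}}

\begin{proof}
The operator $\AT_{k+1}$ maps $\dom(\A_{k+1}^*)$ into $\dom(\A_k^*)$, and $\AT_{k+1}\AT_{k+2}=0$. So $\D_k$ maps $\ran(\T_k)$ into $\ran(\T_{k+1})$ by Lemma~\ref{lem:range}, and $\D_{k+1}\D_k=0$.

By \eqref{eq:Pi}, the graph norm of $\phi$ is $\|\Pi_k'\phi\|$. By (S), it is equivalent to the norm of $\dom(\AT_k)'$. The annihilator $\ran(\T_k)$ is complete in that norm, so \eqref{eq:thc} is closed.

If $\Q_ky$ is orthogonal to $\ran(\T_k)$, then \eqref{eq:test} gives $y\in\rW_{k+1}^{n,+}$, and hence $\Q_ky=0$. As $\Q_k$ is onto, $\ran(\T_k)$ is dense in $\Z_k$.
\end{proof}

Following \cite[Lem.~6.4]{HPS}, we write $\D_k\psi=\chi$ for $\psi\in\W_{k+1}^-$ and $\chi\in\W_{k+2}^-$ if
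\begin{equation}\label{eq:weak}
\chi(y)=\psi(\AT_{k+1}y)\qquad\text{for all }y\in\W_{k+2}^+\text{ with }\AT_{k+1}y\in\W_{k+1}^+.
\end{equation}
The next proof shows in passing that $\psi$ determines $\chi$.

\thmbox{\begin{theo}\label{thm:char}
Under Assumptions \ref{B} and \ref{D}, with equivalent norms,
\[
\ran(\T_k)=\{\psi\in\Z_k\mid\D_k\psi\in\W_{k+2}^-\}=\{\psi\in\Z_k\mid\D_k\psi\in\Z_{k+1}\}.
\]
\end{theo}}

\begin{proof}
Condition \eqref{eq:weak} says that $(\psi,\chi)$ annihilates $\nul(\Pi_k)$. By (S), this means that $(\psi,\chi)=(\phi,\D_k\phi)$ for some $\phi\in\dom(\AT_k)'$. By Assumption~\ref{D}, such a $\phi$ lies in $\Z_k$ if and only if it lies in $\dom(\A_k^*)^\circ=\ran(\T_k)$. This is the first equality. The second equality and the equivalence of norms follow from Theorem~\ref{thm:complex}.
\end{proof}

\subsection{Compactness property}
From now on, $\D_k$ stands for the unbounded operator \eqref{eq:thc}, and $\D_k^*$ for its adjoint.

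\thmbox{\begin{theo}\label{thm:compact}
Under Assumptions \ref{B} and \ref{F}, the trace Hilbert complex \eqref{eq:thc} is compact at $k$ if and only if $(\A_k)$ is compact at $k$.
\end{theo}}

\begin{proof}
Consider the closed subspace
\[
\E:=\Pi_{k-1}^{-1}\big(\dom(\A_{k-1}^*)\big)\subset\W_k^+\times\W_{k+1}^+.
\]
For $(u,y)\in\W_k^+\times\W_{k+1}^+$ and $\phi\in\ran(\T_{k-1})$, definition \eqref{eq:Q} gives
\[
(\phi,\Q_{k-1}u)_{\Z_{k-1}}+(\D_{k-1}\phi,\Q_ky)_{\Z_k}=\phi(u+\AT_ky).
\]
Hence, by \eqref{eq:test}, $(u,y)\in\E$ if and only if $\Q_ky\in\dom(\D_{k-1}^*)$ and $\D_{k-1}^*\Q_ky=-\Q_{k-1}u$. As $\Q_{k-1}$, $\Q_k$ and $\Pi_{k-1}$ are onto, we have bounded surjections
\[
\E\to\dom(\D_{k-1}^*),\quad(u,y)\mapsto\Q_ky,
\qquad\text{and}\qquad
\Pi_{k-1}:\E\to\dom(\A_{k-1}^*).
\]
By Theorem~\ref{thm:complex}, $\T_k:\dom(\A_k)\to\dom(\D_k)$ is a bounded surjection too.

For $x\in\dom(\A_k)$ and $(u,y)\in\E$, Green's formula \eqref{eq:trace} reads
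\begin{equation}\label{eq:green}
(\T_kx,\Q_ky)_{\Z_k}+\big(x,\Pi_{k-1}(u,y)\big)_{\W_k}=(\A_kx,y)_{\W_{k+1}}+(x,u)_{\W_k}.
\end{equation}
The right-hand side is a compact form on $\dom(\A_k)\times\E$ by Assumption~\ref{F}. So the two forms on the left are both compact or both non-compact. By (P) and Lemma~\ref{lem:divcurl}, the first is compact exactly when the trace complex is compact at $k$, and the second exactly when $(\A_k)$ is.
\end{proof}

We arrive at the main result of \cite{HPS}, now without Assumptions \ref{D} and \ref{E}.

\thmbox{\begin{cor}\label{cor:main}
Under Assumptions \ref{B}, \ref{C} and \ref{F}, the operators \eqref{eq:thc} and the operators
$\D^n_k:\ran(\T^n_k)\subset(\rW_k^{t,+})^\circ\to(\rW_{k-1}^{t,+})^\circ$
form Fredholm Hilbert complexes. For all $k$, the embeddings
\[
\ran(\T_k)\cap\dom(\D_{k-1}^*)\hookrightarrow(\rW_{k+1}^{n,+})^\circ
\quad\text{and}\quad
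\ran(\T^n_k)\cap\dom\big((\D^n_{k+1})^*\big)\hookrightarrow(\rW_k^{t,+})^\circ
\]
are compact.
\end{cor}}

\begin{proof}
By Assumption~\ref{C} and (S), there are bounded operators $L:\dom(\A_k)\to\W_k^+$ and $V:\dom(\A_k)\to\W_{k-1}^+$ with $x=Lx+\A_{k-1}Vx$. By Assumption~\ref{F} and Lemma~\ref{lem:regdec}, the complex $(\A_k)$ is compact. Theorem~\ref{thm:compact} shows that \eqref{eq:thc} is compact, and therefore Fredholm. The substitution \eqref{eq:swap} gives the dual assertions.
\end{proof}

\begin{derham}
For $k=1$, the space $\E$ consists of the pairs $u,y\in\bH^1(\Omega)$ for which $g:=u+\curl y$ has zero normal trace. Identity \eqref{eq:green} relates the boundary pairing of $x\in\bH(\curl,\Omega)$ with $y$ to the classical div-curl product $\int_\Omega x\cdot g$. Their sum is $\int_\Omega(\curl x\cdot y+x\cdot u)$, to which Rellich's theorem applies.
\end{derham}

\section{The Role of the Assumptions}\label{sec:role}

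\subsection{The second decomposition}
By Theorem~\ref{thm:compact}, Assumption~\ref{C} matters only because it makes $(\A_k)$ compact. The next two propositions show that it is not necessary, and that it cannot simply be deleted. The first rests on the usual Helmholtz decomposition.

\begin{prop}\label{prop:canonical}
If $(\A_k)$ and $(\rA_k)$ are compact, then the spaces $\W_k^+:=\dom(\rA_k)\cap\dom(\AT_{k-1})$ satisfy Assumptions \ref{B} and \ref{F}, and the trace complex \eqref{eq:thc} is compact. Assumption~\ref{C} fails for these spaces unless $\A_k=\rA_k$ for all $k$.
\end{prop}

\begin{proof}
Assumption~\ref{F} is the compactness of $(\rA_k)$. In particular, $\rA_k$ and its adjoint $\AT_k$ have closed ranges. Let $P$ project $\W_k$ orthogonally onto $\nul(\rA_k)$, so that $\ran(I-P)=\ran(\AT_k)\subset\nul(\AT_{k-1})$.

For $w\in\dom(\AT_{k-1})$ we get $Pw\in\W_k^+$ and $w-Pw=\AT_ky$. We may choose $y\in\dom(\AT_k)$ in $\nul(\AT_k)^\perp=\ran(\rA_k)\subset\nul(\rA_{k+1})$, and then $y\in\W_{k+1}^+$. If $v_n\in\dom(\rA_k)$ converge to $w$ in $\W_k$, then $Pw+(I-P)v_n\in\W_k^+$ converge to $w$ in $\dom(\AT_{k-1})$. So Assumption~\ref{B} holds, and Theorem~\ref{thm:compact} applies.

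Finally, $\W_k^+$ lies in the closed subspace $\dom(\rA_k)$ of $\dom(\A_k)$. It can be dense only if $\A_k=\rA_k$.
\end{proof}

\begin{derham}
Both complexes of setting~\ref{ex:one} are compact, so Proposition~\ref{prop:canonical} applies. Its spaces contain all test functions and hence also satisfy Assumption~\ref{D}. Thus Theorems \ref{thm:complex}--\ref{thm:compact} all apply, although Assumption~\ref{C} fails.
\end{derham}

\begin{prop}
Assumptions \ref{B}, \ref{D} and \ref{F} do not imply that \eqref{eq:thc} is Fredholm.
\end{prop}

\begin{proof}
Let $\Omega$ be a ball, let $\W_0=\W_1=L^2(\Omega)$, and let all other spaces be zero. Let $\A_0$ be the Laplacian on its maximal domain and $\rA_0$ the Dirichlet Laplacian. Then $\AT_0=\rA_0$ maps its domain $H^2(\Omega)\cap H^1_0(\Omega)$ bijectively onto $L^2(\Omega)$.

Put $\W_0^+=\W_1^+=\dom(\AT_0)$. This space is dense and compactly embedded in $\dom(\AT_{-1})=\W_0=\AT_0\W_1^+$, so Assumptions \ref{B} and \ref{F} hold. Assumption~\ref{D} holds because $\rW_0^{n,+}=\W_0^+$ and $\rW_1^{n,+}=\dom(\A_0^*)$.

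We have $\T_k=0$ for $k\ne0$, so the cohomology of \eqref{eq:thc} in degree $0$ is $\ran(\T_0)$. By Lemma~\ref{lem:range}, $\T_0$ is injective on harmonic polynomials. Hence this cohomology has infinite dimension.
\end{proof}

\subsection{Compact lifting operators}
The abstract of \cite{HPS} phrases the Fredholm property in terms of compact lifting operators. This version also holds, without Assumption~\ref{F}, by a standard argument of homological algebra.

\begin{prop}
Under Assumption~\ref{B}, the complex \eqref{eq:thc} is Fredholm if $(\A_k)$ and $(\rA_k)$ are. This is the case if the decompositions in Assumptions \ref{B} and \ref{C} are given by lifting and potential operators that are compact as maps into the spaces $\W_k$.
\end{prop}

\begin{proof}
By \eqref{eq:trace}, both $\D_k\T_kx$ and $-\T_{k+1}\A_kx$ are the functional $z\mapsto(\A_kx,\AT_{k+1}z)$. With Lemma~\ref{lem:range}, this gives a short exact sequence of complexes
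\[
0\longrightarrow\dom(\rA_k)\longrightarrow\dom(\A_k)\xrightarrow{\ (-1)^k\T_k\ }\ran(\T_k)\longrightarrow0.
\]
Its long exact cohomology sequence yields $\dim H^k(\D)\le\dim H^k(\A)+\dim H^{k+1}(\rA)$. For the second claim, apply Lemma~\ref{lem:regdec} to $(\A_k)$ and to the adjoint complex of $(\rA_k)$. A complex and its adjoint have the same embeddings, so $(\A_k)$ and $(\rA_k)$ are compact, hence Fredholm.
\end{proof}

\section{Conclusion}
One regular decomposition is enough to construct the trace Hilbert complex and to describe its adjoint. If the regular spaces are compactly embedded, Green's formula passes compactness between the original complex and the trace complex, in both directions and one degree at a time. In applications, any available proof that $(\A_k)$ is compact can therefore take the place of the second decomposition.

\end{document}
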